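\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
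\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{The flatness of Lang covers of toric schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pappas and Rapoport describe the passage from Iwahori level to $\Gamma_1(p)$-level on a Shimura variety by the Lang cover of an affine toric scheme, whose cone is spanned by a Weyl group orbit. For odd $p$ and in the absence of torus factors they conjecture that this cover is flat if and only if the toric scheme is smooth. In this article we prove their conjecture for all reductive groups and all cocharacters. When torus factors are present, we show that flatness forces the convex hull of the orbit to be a simplex or a cross-polytope. We also prove an analog of Kunz's theorem for the Lang map: an affine toric variety over a finite field with at least three elements is smooth if and only if its Lang cover is flat.
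\end{abstract}

\bigskip

\section{Introduction}

The integral model of the modular curve with $\Gamma_1(p)$-level is finite and flat over the one with $\Gamma_0(p)$-level; see \cite{DR,KM}. The same holds for the unitary Shimura varieties of Drinfeld type studied by Harris and Taylor \cite{HT} and by Haines and Rapoport \cite{HR}. In these cases the cover is given locally by extracting $(p-1)$-st roots of coordinates. Recently, Pappas and Rapoport \cite{PR} proposed a theory of integral models with $\Gamma_1(p)$-level for general Shimura varieties, and constructed these models in many cases of PEL type. In their theory the coordinates are replaced by a toric scheme, which is usually singular, and the $(p-1)$-st power map is replaced by the Lang map of a torus, which need not be split. They reduce the question of when their covers are flat to a conjecture on toric schemes. The purpose of this article is to prove that conjecture.

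To state it, let $G$ be a connected reductive group over $\BQ_p$ with an Iwahori model $\CG$, and let $\{\mu\}$ be a conjugacy class of cocharacters. Let $T_\CG$ be the torus over $\BZ_p$ lifting the maximal reductive quotient of the special fiber of $\CG$. The class $\{\mu\}$ determines an orbit $\Lambda_\mu\subset X_*(T_\CG)_\BQ$ under the relative Weyl group of $G$ over $\breve\BQ_p$. Assume that the cone $\sigma_\mu$ spanned by $\Lambda_\mu$ contains no line. It then defines an affine toric scheme $Y_\mu$ for $T_\CG$ over the ring of integers of the reflex field. The \emph{Lang cover} $\widetilde Y_\mu\to Y_\mu$ is the normalization of $Y_\mu$ in the Lang isogeny of $T_\CG$, that is, in the lift of $t\mapsto{\rm Fr}(t)t^{-1}$.

\begin{conjecture}[Pappas and Rapoport, see {\cite[\S\,1.7(3)]{PR}}]\label{Conj}
Assume that $p\ne2$ and that $\sigma_\mu$ is full-dimensional. Then $\widetilde Y_\mu\to Y_\mu$ is flat if and only if $Y_\mu$ is smooth.
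\end{conjecture}

In \cite{PR} this is established when $T_\CG$ is split, and in a number of further PEL cases. We prove Conjecture~\ref{Conj} in general in Theorem~\ref{ThmConj}. No hypothesis on the ramification or on the center of $G$ is needed, and $\mu$ need not be minuscule. As a consequence, the flatness criterion of Pappas and Rapoport for their integral models holds whenever these models exist; see Corollary~\ref{CorShimura}. We do not address the existence of the models.

When the torus is split, the Lang cover is given by multiplication by $p-1$ on the cocharacter lattice. The conjecture then resembles Kunz's theorem \cite{Kunz} that Frobenius is flat exactly on regular schemes. In Theorem~\ref{ThmKunz} we show that this analogy extends to every affine toric variety defined over $\BF_q$ with $q\ge3$, whether or not its torus is split. This does not imply Conjecture~\ref{Conj}, because $\sigma_\mu$ is in general not stable under Frobenius. Moreover, no such criterion can hold for arbitrary cones. Every Gorenstein toric singularity has a flat Lang cover for a suitable $\BF_q$-structure on its torus, by Example~\ref{ExGorenstein}. So the Weyl group has to enter the proof.

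Our argument is as follows. Let $A$ be the cokernel of the Lang map on cocharacters. The primitive generators $v$ of the rays of the cone have images $a_v\in A$. If the cover is flat, then for every character $\chi\colon A\to\BQ/\BZ$ the fractional part of $\chi(a_v)$ is a linear function of $v$. The non-vanishing of Dirichlet $L$-functions at $1$ then shows that the fibers of $v\mapsto a_v$ are the vertex sets of faces of the orbit polytope. The edges of this polytope are parallel to coroots, and a primitive vector in the direction of a coroot is too short to lie in the image of the Lang map. Hence the $a_v$ are distinct. In Theorem~\ref{ThmShape} we deduce that the polytope is a simplex or a cross-polytope, even if the cone is not full-dimensional. In the full-dimensional case we exclude the remaining singular cones in Theorem~\ref{MainThm}, using that the barycenter of the polytope is an eigenvector of Frobenius.

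Two of the ingredients are well known. The description of an abelian cover by eigensheaves, fractional parts and carries is due to Pardini \cite{Pardini}. For singular bases, and for toric covers, see Alexeev and Pardini \cite{AP1,AP2}. The linear independence of fractional parts in Lemma~\ref{LemmaBernoulli} is the argument used by Koblitz and Ogus \cite{KO}, and by Morrison and Stevens \cite{MS} for the terminal lemma; compare \cite[\S\,5]{Reid}. We include proofs of the statements that we need.

\tableofcontents

\section{Flat covers of affine toric schemes}\label{SectCovers}

Let $R$ be a field or a discrete valuation ring. Let $N$ be a lattice with dual lattice $M$. By a \emph{cone} we mean a rational polyhedral cone $\sigma\subset N_\BR$ that contains no line. We write $\Omega\subset N$ for the set of primitive generators of its rays. The cone is \emph{simplicial} if $\Omega$ is linearly independent, and \emph{smooth} if $\Omega$ is part of a $\BZ$-basis of $N$. The scheme $Y:=\Spec R[\sigma^\vee\cap M]$ is smooth over $R$ if and only if $\sigma$ is smooth; see \cite[Theorem~1.3.12]{CLS}.

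Let $N'\subset N$ be a sublattice of finite index, with dual $M'\supset M$. We consider the finite morphism
\begin{equation}\label{EqCover}
\pi\colon\ \Spec R[\sigma^\vee\cap M']\;\longrightarrow\;Y .
\end{equation}
Its source is the normalization of $Y$ in the isogeny $\Spec R[M']\to\Spec R[M]$.

\begin{lemma}\label{LemmaFlat}
The morphism $\pi$ is flat if and only if every class in $M'/M$ contains an element $m$ with
\begin{equation}\label{EqBox}
0\le\langle m,v\rangle<1\qquad\text{for all }v\in\Omega .
\end{equation}
In particular, $\pi$ is flat if $\sigma$ is smooth.
\end{lemma}

\begin{proof}
The $R[\sigma^\vee\cap M]$-module $R[\sigma^\vee\cap M']$ is the direct sum, over the classes $m'+M$, of the submodules $F_{m'}$ spanned by the monomials with exponent in $(m'+M)\cap\sigma^\vee$. If $m\in m'+M$ satisfies \eqref{EqBox}, then for $u\in M$ we have $m+u\in\sigma^\vee$ if and only if $u\in\sigma^\vee$. So $F_{m'}$ is free.

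For the converse we may replace $R$ by its fraction field. Let $D_v\subset Y$ be the invariant prime divisor associated with $v$. Then $F_{m'}$ is isomorphic to the module of sections of the Weil divisor $\sum_v\lfloor\langle m',v\rangle\rfloor D_v$. If $F_{m'}$ is flat, this divisor is Cartier. An invariant Cartier divisor on an affine toric variety is the divisor of a character by \cite[Proposition~4.2.2]{CLS}. So there is a $u\in M$ with $\langle u,v\rangle=\lfloor\langle m',v\rangle\rfloor$ for all $v\in\Omega$, and $m=m'-u$ satisfies \eqref{EqBox}. If $\sigma$ is smooth, such a $u$ always exists.
\end{proof}

\begin{remark}\label{RemSpan}
Let $N_\sigma:=N\cap\BR\sigma$ and $N'_\sigma:=N'\cap\BR\sigma$, where $\BR\sigma$ is the linear span of $\sigma$. These sublattices are saturated in $N$, respectively in $N'$. Thus $M$ and $M'$ surject onto their duals. By Lemma~\ref{LemmaFlat}, the flatness of $\pi$ is not affected if we replace $(N,N')$ by $(N_\sigma,N'_\sigma)$. The same holds for the smoothness of $\sigma$.
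\end{remark}

For $t\in\BQ/\BZ$ let $\{t\}\in[0,1)$ be its fractional part, and put $\ee(t):=\exp(2\pi it)$. We set
\[
B(t)\;:=\;\tfrac12\bigl(\{t\}-\{-t\}\bigr)\qquad\text{and}\qquad E(t)\;:=\;\{t\}+\{-t\}.
\]
So $B(0)=E(0)=0$, whereas $B(t)=\{t\}-\frac12$ and $E(t)=1$ for $t\ne0$. For a finite abelian group $A$ we write $A^\vee:=\Hom(A,\BQ/\BZ)$.

\begin{lemma}\label{LemmaBernoulli}
Let $A$ be a finite abelian group and let $c\colon A\to\BQ$ be a function.
\begin{enumerate}
\item\label{LemmaBernoulli_A}
If $\sum_a c(a)B(\chi(a))=0$ for all $\chi\in A^\vee$, then $c(a)=c(-a)$ for all $a\in A$.
\item\label{LemmaBernoulli_B}
If $\sum_a c(a)E(\chi(a))=0$ for all $\chi\in A^\vee$, then for every non-zero cyclic subgroup $C\subset A$ the sum of $c$ over the generators of $C$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We use that the functions $\chi\mapsto\ee(\chi(a))$ on $A^\vee$, for $a\in A$, are linearly independent.

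\smallskip\noindent
\ref{LemmaBernoulli_A} Since $B$ is odd, we may replace $c$ by its odd part, and must show that $c=0$. Otherwise let $a$ be an element of maximal order $n$ in the support of $c$. Then $n\ge3$. For every $b\in A$, the function $\chi\mapsto B(\chi(b))$ is a linear combination of the $\ee(\chi(b'))$ with $b'\in\BZ b$. If $b$ has order $n$, this expansion is
\[
B(\chi(b))\;=\;\frac{i}{2n}\sum_{k=1}^{n-1}\cot(\pi k/n)\,\ee(\chi(kb)).
\]
Let $t\in(\BZ/n\BZ)^\times$. By the maximality of $n$, only the generators of $\BZ a$ contribute to the coefficient of $\ee(\chi(ta))$ in $\sum_bc(b)B(\chi(b))$. We obtain
\[
\sum_{u\in(\BZ/n\BZ)^\times}c(ua)\cot(\pi tu^{-1}/n)\;=\;0 ,
\]
where $u^{-1}$ is the inverse modulo $n$. Let $\psi$ be an odd Dirichlet character modulo $n$, not necessarily primitive. Multiplying by $\psi(t)$ and summing over $t$ gives
\[
\Bigl(\sum_u c(ua)\psi(u)\Bigr)\Bigl(\sum_{k=1}^{n-1}\psi(k)\cot(\pi k/n)\Bigr)\;=\;0 .
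\]
By the partial fraction expansion of the cotangent, the second factor equals $\frac{2n}{\pi}L(1,\psi)$. It is non-zero by Dirichlet's theorem. So the odd function $u\mapsto c(ua)$ is orthogonal to all odd characters, and hence vanishes. This contradicts $c(a)\ne0$.

\smallskip\noindent
\ref{LemmaBernoulli_B} Let $c_C$ be the sum in question. If $a$ generates $C$, then $E(\chi(a))=1-(\#C)^{-1}\sum_{b\in C}\ee(\chi(b))$. Suppose that $C$ is maximal among the non-zero cyclic subgroups with $c_C\ne0$. For a generator $a$ of $C$, the coefficient of $\ee(\chi(a))$ in $\sum_bc(b)E(\chi(b))$ is then $-c_C/\#C$. This is a contradiction.
\end{proof}

For the rest of this section we assume that $\sigma$ is full-dimensional and that $\pi$ is flat. We put $A:=N/N'$, so that $A^\vee=M'/M$, and we write $a_v\in A$ for the image of $v\in\Omega$. By Lemma~\ref{LemmaFlat}, every $\chi\in A^\vee$ has a unique representative $m_\chi\in M'$ satisfying \eqref{EqBox}. Thus
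\begin{equation}\label{EqMChi}
\langle m_\chi,v\rangle=\{\chi(a_v)\}\quad\text{for }v\in\Omega,\qquad\qquad
\langle m_\chi,x\rangle\equiv\chi(x)\bmod\BZ\quad\text{for }x\in N .
\end{equation}
Let $U$ be the space of functions $\Omega\to\BQ$ that are restrictions of linear forms on $N_\BQ$. For $a\in A$ and for a cyclic subgroup $C\subset A$ we set
\[
\Omega_a:=\{v\in\Omega\colon a_v=a\}\qquad\text{and}\qquad\Omega_C:=\{v\in\Omega\colon\BZ a_v=C\}.
\]
We write $\one_S$ for the characteristic function of $S\subset\Omega$, and $\delta_v:=\one_{\{v\}}$.

\begin{proposition}\label{PropFlat}
In this situation the following assertions hold.
\begin{enumerate}
\item\label{PropFlat_A}
The $a_v$ generate $A$. If $x\in N$ satisfies $\langle m_\chi,x\rangle=0$ for all $\chi$, then $x\in N'$.
\item\label{PropFlat_B}
The space $U$ contains $\one_{\Omega_a}-\one_{\Omega_{-a}}$ for every $a\in A$, and $\one_{\Omega_C}$ for every non-zero cyclic subgroup $C\subset A$.
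\item\label{PropFlat_C}
If the $a_v$ are pairwise distinct and $\sigma$ is not simplicial, then there are $v,v^*\in\Omega$ with $a_{v^*}=-a_v$ and $2a_v\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{PropFlat_A} If $\chi$ vanishes on all the $a_v$, then $m_\chi=0$ by \eqref{EqMChi}, and so $\chi=0$. If $\langle m_\chi,x\rangle=0$ for all $\chi$, then all characters of $A$ vanish on $x$.

\smallskip\noindent
\ref{PropFlat_B} A function $f$ lies in $U$ if and only if $\sum_vc_vf(v)=0$ for every rational relation $\sum_vc_vv=0$. Given such a relation, put $c(a):=\sum_{v\in\Omega_a}c_v$. Pairing the relation with $m_\chi-m_{-\chi}$ and with $m_\chi+m_{-\chi}$ shows that $c$ satisfies both hypotheses of Lemma~\ref{LemmaBernoulli}. The two conclusions of that lemma are the required identities.

\smallskip\noindent
\ref{PropFlat_C} A non-trivial relation $\sum_vc_vv=0$ involves at least two vectors. So there is a $v$ with $c_v\ne0$ and $a_v\ne0$. Then $\delta_v\notin U$. If $a_v$ had order two, then $\delta_v=\one_{\Omega_C}$ for $C=\BZ a_v$, contradicting \ref{PropFlat_B}. If $\Omega_{-a_v}$ were empty, then $\delta_v=\one_{\Omega_{a_v}}-\one_{\Omega_{-a_v}}$, again contradicting \ref{PropFlat_B}.
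\end{proof}

\section{Lang covers}\label{SectLang}

Let $T$ be a torus over $\BF_q$ with geometric cocharacter lattice $N$. The $q$-Frobenius isogeny of $T$ acts on $N$ as $q\phi$. Here $\phi\in\GL(N)$ has finite order and generates the image of the Galois group of $\BF_q$. So the Lang isogeny acts on $N$ as
\[
L\;:=\;q\phi-1 .
\]

\begin{definition}\label{DefLang}
Let $\sigma\subset N_\BR$ be a cone. The \emph{Lang cover} of $\sigma$ is the morphism \eqref{EqCover} for the sublattice $N'=LN$.
\end{definition}

It depends only on $(N,\phi,q,\sigma)$ and $R$, and its flatness is independent of $R$ by Lemma~\ref{LemmaFlat}. We do not require that $\phi(\sigma)=\sigma$. If $L^t$ denotes the transpose of $L$, then $M'=(L^t)^{-1}M$. For every $\phi$-invariant Euclidean norm on $N_\BR$ we have
\begin{equation}\label{EqExpand}
|Lx|\;\ge\;(q-1)\,|x|\qquad\text{for all }x\in N_\BR .
\end{equation}

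\begin{remark}\label{RemStableSpan}
If $N_1\subset N$ is saturated and $\phi$-stable, then $N_1\cap LN=LN_1$, because $L$ is injective on $N/N_1$. So if the span $\BR\sigma$ is $\phi$-stable, Remark~\ref{RemSpan} allows us to replace $(N,\phi)$ by $(N_\sigma,\phi|_{N_\sigma})$ and to assume that $\sigma$ is full-dimensional.
\end{remark}

The next two statements are used both here and in Section~\ref{SectOrbits}. We keep the notation of Section~\ref{SectCovers}.

\begin{lemma}\label{LemmaPair}
Let $q\ge3$ and let $\sigma$ be a full-dimensional cone with flat Lang cover. If $v,v^*\in\Omega$ satisfy $a_{v^*}=-a_v$ and $2a_v\ne0$, then $v+v^*$ is not an eigenvector of $\phi$.
\end{lemma}

\begin{proof}
Suppose that $\phi(v+v^*)=\epsilon(v+v^*)$, where necessarily $\epsilon=\pm1$. Since $a_v+a_{v^*}=0$, the vector
\[
x\;:=\;L^{-1}(v+v^*)\;=\;(v+v^*)/(\epsilon q-1)
\]
lies in $N$. For every $\chi$ with $\chi(a_v)\ne0$ we have $\langle m_\chi,v+v^*\rangle=1$, and hence $\chi(x)\equiv1/(\epsilon q-1)$ modulo $\BZ$ by \eqref{EqMChi}. Choose $\chi$ with $2\chi(a_v)\ne0$. Then this congruence holds for both $\chi$ and $2\chi$. It follows that $1/(\epsilon q-1)$ is an integer, which is false for $q\ge3$.
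\end{proof}

\begin{proposition}\label{PropSimplicial}
Let $q\ge3$ and let $\sigma$ be a full-dimensional simplicial cone such that $\epsilon\phi(\sigma)=\sigma$ for some $\epsilon\in\{\pm1\}$. If the Lang cover of $\sigma$ is flat, then $\sigma$ is smooth.
\end{proposition}

\begin{proof}
The automorphism $w:=\epsilon\phi$ permutes $\Omega$. So the lattice $N_0:=\BZ\Omega$ is $\phi$-stable. The map $N_0/LN_0\to A$ is surjective by Proposition~\ref{PropFlat}\ref{PropFlat_A}. It is bijective, because both groups have order $|\det L|$.

Let $(v^\vee)_{v\in\Omega}$ be the basis of $M_\BQ$ dual to $\Omega$. It suffices to show that every $v^\vee$ lies in $M$. Let $f$ be the length of the $w$-orbit of $v$ and put $s:=\epsilon q$, so that $L=sw-1$. Then
\[
y\;:=\;(L^t)^{-1}v^\vee\;=\;\frac1{s^f-1}\sum_{j=0}^{f-1}s^j\,(w^t)^jv^\vee .
\]
We must show that $y\in M'$. Pairing with $y$ defines a character of $N_0/LN_0$. So there is a $\chi\in A^\vee$ with $\chi(a_u)\equiv\langle y,u\rangle$ modulo $\BZ$ for all $u\in\Omega$. The non-zero values $\langle y,u\rangle$ are the numbers $s^j/(s^f-1)$ with $0\le j<f$.

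If $\epsilon=1$, these lie in $[0,1)$, and so $y=m_\chi$. If $\epsilon=-1$, they have absolute value less than $\frac12$. Indeed, for $f=1$ the absolute value is $1/(q+1)$, and for $f\ge2$ we have $2q^{f-1}<q^f-1$. Since $\{2t\}-\{t\}=t$ for $|t|<\frac12$, we obtain $y=m_{2\chi}-m_\chi$. In both cases $y\in M'$.
\end{proof}

The normal affine toric varieties for $T$ that are defined over $\BF_q$ correspond to the $\phi$-stable cones. For them we can now prove the analog of Kunz's theorem.

\begin{theorem}\label{ThmKunz}
Let $q\ge3$ and let $\sigma$ be a cone with $\phi(\sigma)=\sigma$. Then the Lang cover of $\sigma$ is flat if and only if $\sigma$ is smooth.
\end{theorem}

\begin{proof}
One direction is contained in Lemma~\ref{LemmaFlat}. Assume that the Lang cover is flat. By Remark~\ref{RemStableSpan} we may assume that $\sigma$ is full-dimensional.

We claim that the $m_\chi$ span $M_\BQ$. They are exactly the elements of $M'$ satisfying \eqref{EqBox}, so they are permuted by $\phi^t$. Their common kernel $N_1\subset N$ is therefore saturated and $\phi$-stable. It lies in $LN$ by Proposition~\ref{PropFlat}\ref{PropFlat_A}, and hence $N_1=LN_1$ by Remark~\ref{RemStableSpan}. By \eqref{EqExpand}, a shortest non-zero vector of $N_1$ cannot lie in $LN_1$. So $N_1=0$, as claimed. In particular, the $a_v$ are pairwise distinct by \eqref{EqMChi}.

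Suppose that $\sigma$ is not simplicial, and let $v,v^*$ be as in Proposition~\ref{PropFlat}\ref{PropFlat_C}. Since $q\phi$ is the identity on $A$, the integer $q$ is invertible on $A$ and $a_{\phi v}=q^{-1}a_v=-a_{\phi v^*}$. Thus for every $\chi$
\[
\langle m_\chi,\phi v+\phi v^*\rangle\;=\;E(\chi(q^{-1}a_v))\;=\;E(\chi(a_v))\;=\;\langle m_\chi,v+v^*\rangle .
\]
By the claim, $\phi$ fixes $v+v^*$. This contradicts Lemma~\ref{LemmaPair}. So $\sigma$ is simplicial, and it is smooth by Proposition~\ref{PropSimplicial}.
\end{proof}

The hypothesis $q\ge3$ cannot be omitted, because for a split torus over $\BF_2$ the Lang cover is the identity. The following example shows that the hypothesis $\phi(\sigma)=\sigma$ cannot be omitted either.

\begin{example}\label{ExGorenstein}
Let $T=\Res_{\BF_{q^r}/\BF_q}\BG_m$. Then $A$ is cyclic of order $e=q^r-1$. By the elementary divisor theorem there is a surjection $h\colon N\to\BZ$ with $LN=h^{-1}(e\BZ)$. Let $\sigma$ be the cone over any lattice polytope in the hyperplane $h=1$. The elements $jh/e$ with $0\le j<e$ represent $M'/M$ and satisfy \eqref{EqBox}. So the Lang cover of $\sigma$ is flat. Over $\BF_{q^r}$, every $r$-dimensional Gorenstein affine toric variety for a split torus, without torus factor, arises from such a cone.
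\end{example}

\section{Cones over Weyl group orbits}\label{SectOrbits}

We keep the notation of Section~\ref{SectLang} and assume that $q\ge3$. Let $W\subset\GL(N)$ be a finite group that is generated by reflections and normalized by $\phi$. The group generated by $W$ and $\phi$ is finite. We fix a scalar product $(\,\cdot\,,\cdot\,)$ on $N_\BR$ that is invariant under it.

\begin{definition}\label{DefOrbitCone}
An \emph{orbit cone} is a cone $\sigma\subset N_\BR$ spanned by the $W$-orbit of a non-zero vector $\mu\in N_\BQ$. Recall that $\sigma$ is required to contain no line.
\end{definition}

After scaling $\mu$ we may assume that it is a primitive vector of $N$. Let $P$ be the convex hull of $W\mu$, and let $b$ be the barycenter of $W\mu$. Then $b\ne0$, because $\sigma$ contains no line. Every element of $W\mu$ has orthogonal projection $b$ onto $(N_\BR)^W$. So $W\mu$ lies on a sphere inside the affine hyperplane $(x,b)=(b,b)$. It follows that $W\mu$ is the set of vertices of $P$, that $\Omega=W\mu$, and that the constant functions on $\Omega$ are restrictions of linear forms.

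A primitive vector $\beta\in N$ will be called a \emph{root vector} if $s\beta=-\beta$ for some reflection $s\in W$. Assertion \ref{LemmaRoot_A} of the next lemma is well known.

\begin{lemma}\label{LemmaRoot}
\begin{enumerate}
\item\label{LemmaRoot_A}
Every edge of $P$ is parallel to a root vector.
\item\label{LemmaRoot_B}
No root vector lies in $LN$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{LemmaRoot_A} Choose $\xi\in N_\BR$ such that $(\xi,\cdot\,)$ attains its maximum on $P$ exactly along the given edge, and choose simple roots for $W$ for which $\xi$ is dominant. By \cite[\S\,1.12]{Humphreys}, the stabilizer $W_\xi$ is generated by the simple reflections that it contains, and every $W$-orbit has a unique dominant element. The group $W_\xi$ preserves the edge. Let $v$ be an endpoint that is dominant for $W_\xi$. If $(v,\alpha)<0$ for a simple root $\alpha$, then $(\xi,\alpha)>0$ and $(\xi,s_\alpha v)>(\xi,v)$, which is impossible. So $v$ is the dominant element of $\Omega$. Hence the two endpoints are conjugate under $W_\xi$, and some reflection in $W_\xi$ interchanges them.

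\smallskip\noindent
\ref{LemmaRoot_B} Let $\beta$ be a root vector. Since $\beta$ is primitive and the corresponding reflection preserves $N$, the number $2(y,\beta)/(\beta,\beta)$ is an integer for all $y\in N$. If $|y|\le|\beta|/2$, its absolute value is at most $1$, and equality would force $y=\pm\beta/2\notin N$. So every $y\in N$ with $|y|\le|\beta|/2$ is orthogonal to $\beta$. Now suppose that $\beta=Lx$ with $x\in N$. Then $|\phi x|=|x|\le|\beta|/2$ by \eqref{EqExpand}, and we obtain the contradiction
\[
(\beta,\beta)\;=\;q\,(\phi x,\beta)-(x,\beta)\;=\;0 .\qedhere
\]
\end{proof}

A \emph{cross-polytope} is the convex hull of points $b\pm u_1,\ldots,b\pm u_k$ with $u_1,\ldots,u_k$ linearly independent. In the next theorem $\sigma$ need not be full-dimensional.

\begin{theorem}\label{ThmShape}
Let $q\ge3$ and let $\sigma$ be an orbit cone with flat Lang cover.
\begin{enumerate}
\item\label{ThmShape_A}
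The images $a_v\in N/LN$ of the vectors $v\in\Omega$ are pairwise distinct.
\item\label{ThmShape_B}
If $P$ is not a simplex, then it is a cross-polytope, and there are $v,v^*\in\Omega$ with $v+v^*=2b$, $a_{v^*}=-a_v$ and $2a_v\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{RemSpan} we can apply Proposition~\ref{PropFlat} to the lattices $N_\sigma$ and $N'_\sigma=N_\sigma\cap LN$. The corresponding group $A=N_\sigma/N'_\sigma$ is a subgroup of $N/LN$. The space $U$ is $W$-stable and contains the constants.

\smallskip\noindent
\ref{ThmShape_A} We claim that every non-empty $\Omega_a$ is the set where some element of $U$ attains its maximum. If $2a\ne0$, we take $\one_{\Omega_a}-\one_{\Omega_{-a}}$. If $a$ has order two, we take $\one_{\Omega_C}$ with $C=\BZ a$. If $a=0$, we take $1-\sum_{C\ne0}\one_{\Omega_C}$. These functions lie in $U$ by Proposition~\ref{PropFlat}\ref{PropFlat_B}, and the claim follows. So $\Omega_a$ is the set of vertices of a face of $P$.

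If $\Omega_a$ had more than one element, it would contain the endpoints $v,v'$ of an edge of $P$. By Lemma~\ref{LemmaRoot}\ref{LemmaRoot_A}, $v-v'$ is a non-zero multiple of a root vector $\beta\in N_\sigma$. Since $a_v=a_{v'}$, all the $m_\chi$ vanish on $v-v'$, and hence on $\beta$. By Proposition~\ref{PropFlat}\ref{PropFlat_A} we obtain $\beta\in LN$. This contradicts Lemma~\ref{LemmaRoot}\ref{LemmaRoot_B}.

\smallskip\noindent
\ref{ThmShape_B} Assume that $P$ is not a simplex, that is, $\sigma$ is not simplicial. By \ref{ThmShape_A} and Proposition~\ref{PropFlat}\ref{PropFlat_C} there are $v,v^*\in\Omega$ with $a_{v^*}=-a_v$ and $2a_v\ne0$. They are distinct, and $\delta_v-\delta_{v^*}\in U$ by Proposition~\ref{PropFlat}\ref{PropFlat_B}.

Call $u,u'\in\Omega$ equivalent if $\delta_u-\delta_{u'}\in U$. This equivalence relation is $W$-invariant. As $W$ is transitive on $\Omega$, all classes have the same size $k\ge2$. There are at least two classes. Otherwise $U$ would contain all functions on $\Omega$, and $\Omega$ would be linearly independent. Let $U_0$ be the space of functions with sum zero on every class. It is contained in $U$. Let $U_1$ be the space of functions in $U$ that are constant on every class. Then $U=U_0\oplus U_1$, and both summands are $W$-stable.

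Let $s\in W$ be a reflection. Then $s-1$ has rank at most one on $U$, because $U$ is a quotient of $M_\BQ$. If $s$ maps some class $S$ to a different class, then $s-1$ is injective on the $(k-1)$-dimensional space of functions in $U_0$ that are supported on $S$. This forces $k=2$, and it forces $s$ to act trivially on $U_1$. If $s$ preserves every class, it also acts trivially on $U_1$. Since $W$ is transitive and generated by reflections, the first case occurs. So $k=2$, and $U_1$ consists of the constant functions.

It follows that for every $f\in U$ the sum $f(u)+f(u^*)$ is the same for all classes $\{u,u^*\}$. Therefore $u+u^*=2b$ for every class, and in particular $v+v^*=2b$. The span of $\Omega$ is generated by $b$ and by one vector $u-b$ for each class. Its dimension is $\dim U$, which is one more than the number of classes. So these vectors are linearly independent, and $P$ is a cross-polytope.
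\end{proof}

\begin{theorem}\label{MainThm}
Let $q\ge3$ and let $\sigma$ be an orbit cone whose linear span is $\phi$-stable, for example a full-dimensional orbit cone. Then the Lang cover of $\sigma$ is flat if and only if $\sigma$ is smooth.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemmaFlat} we only have to show that flatness implies smoothness. By Remark~\ref{RemStableSpan} we may assume that $\sigma$ is full-dimensional. Note that the image of $W$ in $\GL(N_\sigma)$ is again generated by reflections. In Step~1 we show that $\sigma$ is simplicial. In Step~2 we describe $N$ in terms of one positive integer $d$, which must be shown to equal $1$. Step~3 does this except in one case, and Step~4 excludes that case.

\medskip\noindent
1. Since $\Omega$ spans $N_\BR$, the space $(N_\BR)^W$ is the line $\BR b$. It is $\phi$-stable, because $\phi$ normalizes $W$. So $b$ is an eigenvector of $\phi$. By Lemma~\ref{LemmaPair} there is no pair $v,v^*$ as in Theorem~\ref{ThmShape}\ref{ThmShape_B}. Hence $\Omega=\{v_1,\ldots,v_n\}$ is a basis of $N_\BQ$. We write $a_i:=a_{v_i}$. If $n=1$ there is nothing to prove, so let $n\ge2$. The group $W$ permutes this basis transitively, and its reflections act as transpositions. So $W$ is the symmetric group $S_n$.

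\medskip\noindent
2. We identify $M_\BQ$ with $\BQ^n$ by evaluating at $v_1,\ldots,v_n$. Then $M\subset\BZ^n$ is an $S_n$-stable sublattice of finite index. By Theorem~\ref{ThmShape}\ref{ThmShape_A} there is a $\chi\in A^\vee$ with $\chi(a_1)\ne\chi(a_2)$. Let $e$ be its order. The elements
\[
\gamma_j\;:=\;m_\chi+m_{j\chi}-m_{(j+1)\chi}\qquad\text{for }0\le j<e
\]
lie in $M\cap\{0,1\}^n$, and their sum is $e\,m_\chi$. So one of them, say $\gamma$, has different first and second coordinates. Subtracting from $\gamma$ its image under the transposition $(1\,2)$ shows that $(1,-1,0,\ldots,0)\in M$. Thus $M$ contains all integer vectors with coordinate sum zero, and there is an integer $d\ge1$ with
\[
M\;=\;\bigl\{\,(x_i)\in\BZ^n\colon x_1+\ldots+x_n\equiv0\bmod d\,\bigr\}.
\]
The coordinate sum of $\gamma$ lies strictly between $0$ and $n$. So $d<n$. Dually,
\[
N\;=\;\BZ\Omega+\BZ z\qquad\text{with}\qquad z\;:=\;(v_1+\ldots+v_n)/d\;=\;(n/d)\,b .
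\]
The vector $z$ is primitive, because it pairs to $1$ with $(d,0,\ldots,0)\in M$. It remains to show that $d=1$.

\medskip\noindent
3. Conjugation by $\phi$ is an automorphism of $S_n$ that maps transpositions to transpositions. So it is inner, and $\phi=w\phi_0$ with $w\in W$ and with $\phi_0$ commuting with $W$. The line $\BR z$ and its orthogonal complement $V$ are absolutely irreducible and non-isomorphic representations of $W$. Hence $\phi_0$ acts on each of them by a sign. Let $\epsilon$ be the sign on $V$.

If the two signs agree, then $\epsilon\phi=w$ preserves $\sigma$, and $\sigma$ is smooth by Proposition~\ref{PropSimplicial}. Otherwise $\epsilon\phi_0\in\GL(N)$ is the identity on $V$ and sends $z$ to $-z$. Then
\[
v_1-\epsilon\phi_0(v_1)\;=\;2b\;=\;(2d/n)\,z
\]
lies in $N$. As $z$ is primitive and $d<n$, this implies $n=2d$.

\medskip\noindent
4. It remains to exclude the case $n=2d\ge4$. Let $\bar N:=N/\BZ z$, which we identify with the orthogonal projection of $N$ to $V$. It is generated by the vectors $\bar v_i:=v_i-b$. Let $\bar A:=\bar N/L\bar N$ be the quotient of $A$ by the image of $z$, and let $\bar a_i\in\bar A$ be the image of $v_i$.

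Let $\chi$ be a non-zero character of $\bar A$. By \eqref{EqMChi}, the number $\langle m_\chi,z\rangle=\frac1d\sum_i\{\chi(\bar a_i)\}$ is an integer. It is positive because the $\bar a_i$ generate $\bar A$, and it is less than $n/d=2$. Therefore
\begin{equation}\label{EqAge}
\sum_{i=1}^n\{\chi(\bar a_i)\}\;=\;\frac n2\qquad\text{for all }\chi\in\bar A^\vee\smallsetminus\{0\}.
\end{equation}
Comparing $\chi$ and $-\chi$ gives $\sum_iB(\chi(\bar a_i))=0$ for all $\chi\in\bar A^\vee$. We apply Lemma~\ref{LemmaBernoulli}\ref{LemmaBernoulli_A} to the function $a\mapsto\#\{i\colon\bar a_i=a\}$. It shows that for every $i$ there is a $j$ with $\bar a_i+\bar a_j=0$. So $\bar v_i+\bar v_j=Lx$ for some $x\in\bar N$, and $x\ne0$ because $n\ge3$.

The $\bar v_k$ are shortest non-zero vectors of $\bar N$. Indeed, the $W$-invariant scalar product on $V$ is unique up to a factor, so we may assume that
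\[
\Bigl|\sum_kx_k\bar v_k\Bigr|^2\;=\;\sum_{k<l}(x_k-x_l)^2 .
\]
If the integers $x_k$ are not all equal, the right-hand side is at least $n-1=|\bar v_i|^2$. Together with \eqref{EqExpand} this gives
\[
|\bar v_i+\bar v_j|\;\ge\;(q-1)\,|x|\;\ge\;2\,|\bar v_i|\;=\;|\bar v_i|+|\bar v_j| .
\]
Hence $j=i$, and so $2\bar a_i=0$ for all $i$. Now every term in \eqref{EqAge} is at most $\frac12$, and therefore equal to $\frac12$. Thus $\bar A$ has at most one non-zero character. On the other hand, all complex eigenvalues of $L$ have absolute value at least $q-1$, so that
\[
\#\bar A\;=\;\bigl|\det(L|_V)\bigr|\;\ge\;(q-1)^{n-1}\;\ge\;8 .
\]
This contradiction finishes the proof.
\end{proof}

\begin{example}\label{ExOctahedron}
We show that the cross-polytopes in Theorem~\ref{ThmShape} do occur, so that the hypothesis on the span in Theorem~\ref{MainThm} cannot be omitted. Let $q=3$ and
\[
N\;:=\;\bigl\{\,(y_1,y_2,\lambda)\in\BZ\times\BZ\times\BZ^3\colon y_1\equiv y_2\equiv\lambda_1+\lambda_2+\lambda_3\bmod2\,\bigr\}.
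\]
Let $W$ be the group of signed permutations of the coordinates of $\lambda$. Let $\phi$ interchange $y_1$ and $y_2$, and let it act on $\BZ^3$ by $e_1\mapsto e_2\mapsto e_3\mapsto-e_1$. We take $\Omega=\{(-1,3,\pm e_i)\}$. Then $P$ is an octahedron.

The lattice $N_\sigma$ has a basis consisting of $2b=(-2,6,0)$ and the three vectors $v_i=(-1,3,e_i)$. Let $D\subset\BZ^3$ be the lattice of vectors with even coordinate sum. From $L^{-1}(-k,3k,\lambda)=(k,0,L^{-1}\lambda)$ we see that $N'_\sigma=\BZ\cdot2b\oplus LD$. So $N_\sigma/N'_\sigma=\BZ^3/LD$ has order $2\cdot28$. The map $\lambda\mapsto\lambda_1-9\lambda_2+25\lambda_3\bmod56$ sends every $Le_i$ to $28$. Hence it identifies $N_\sigma/N'_\sigma$ with $\BZ/56\BZ$, and all the $a_v$ are generators. For $\chi\ne0$, the linear form with $2b\mapsto1$ and $v_i\mapsto\{\chi(a_{v_i})\}$ represents $\chi$ and satisfies \eqref{EqBox}. So the Lang cover of $\sigma$ is flat. We do not claim that this pair $(N,\phi)$ comes from an Iwahori group scheme.
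\end{example}

\section{Integral models with \texorpdfstring{$\Gamma_1(p)$}{Gamma1(p)}-level}\label{SectModels}

We return to the situation of the introduction, following \cite[\S\S\,1.4 and 1.5]{PR}. Thus $G$ is a connected reductive group over $\BQ_p$ with Iwahori model $\CG$, and $\{\mu\}$ is a conjugacy class of cocharacters with reflex field $E$. Let $S\subset G$ be a maximal $\breve\BQ_p$-split torus that is defined over $\BQ_p$ and whose apartment contains the alcove of $\CG$. Then $N:=X_*(T_\CG)$ equals $X_*(S)$. The relative Weyl group $W_0$ of $(G_{\breve\BQ_p},S)$ acts on $N$ as a finite reflection group. The Galois action on $N$ normalizes it, because $S$ and its normalizer are defined over $\BQ_p$. The set $\Lambda_\mu\subset N_\BQ$ is the $W_0$-orbit of the inertial average of a dominant representative of $\{\mu\}$; see \cite[\S\,4.3]{PRS}. As in \cite{PR} we assume that the cone $\sigma_\mu$ spanned by $\Lambda_\mu$ contains no line. Our $Y_\mu$ is denoted $Y_{S_\mu}$ there.

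\begin{theorem}\label{ThmConj}
Let $p\ne2$.
\begin{enumerate}
\item\label{ThmConj_A}
Assume that $\sigma_\mu$ is full-dimensional, or more generally that its linear span is stable under Frobenius. Then $\widetilde Y_\mu\to Y_\mu$ is flat if and only if $Y_\mu$ is smooth over $O_E$. In particular, Conjecture~\ref{Conj} is true.
\item\label{ThmConj_B}
Without this assumption, the flatness of $\widetilde Y_\mu\to Y_\mu$ implies that the convex hull of $\Lambda_\mu$ is a simplex or a cross-polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be a finite unramified extension of $O_E$ over which $T_\CG$ splits. Normalization commutes with the base change to $R$, and both flatness and smoothness can be checked over $R$. After this base change, $\widetilde Y_\mu\to Y_\mu$ is the Lang cover of $\sigma_\mu$ in the sense of Definition~\ref{DefLang}, with $q=p$. If $\sigma_\mu=0$, the assertions are clear. Otherwise $\sigma_\mu$ is an orbit cone for $W=W_0$. So \ref{ThmConj_A} follows from Theorem~\ref{MainThm}, and \ref{ThmConj_B} follows from Theorem~\ref{ThmShape}.
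\end{proof}

\begin{remark}\label{RemCases}
(a) Assume that $\sigma_\mu$ is full-dimensional, of dimension $n\ge2$, and that the equivalent conditions of Theorem~\ref{ThmConj}\ref{ThmConj_A} hold. Then Step~1 of the proof of Theorem~\ref{MainThm} shows that $(N,W_0,\sigma_\mu)$ is isomorphic to $(\BZ^n,S_n,\BR_{\ge0}^n)$. This is the triple associated with $\GL_n$ and the cocharacter $(1,0,\ldots,0)$.

\medskip\noindent
(b) The condition in Theorem~\ref{ThmConj}\ref{ThmConj_B} depends only on the adjoint group over $\breve\BQ_p$ and on the image of $\mu$ in it. It fails for $({\rm PGSp}_{2g},\varpi_g^\vee)$ with $g\ge3$, where the polytope is a cube. It also fails for $(\PGL_n,\varpi_k^\vee)$ with $n\ge5$ and $2\le k\le n-2$, where the polytope has dimension $n-1$ and $\binom nk>2(n-1)$ vertices. In these cases the Lang cover is not flat for any odd $p$, whatever the center and the $\BQ_p$-form of $G$ may be.
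\end{remark}

Finally, assume that $(G,\{\mu\})$ comes from a Shimura datum. Let $\CS_K$ be the integral model with Iwahori level $K=\CG(\BZ_p)$, and let $K_1$ be the kernel of $K\to T_\CG(\BF_p)$. Pappas and Rapoport conjecture in \cite[\S\,1.6]{PR} that the Shimura variety of level $K_1$ has an integral model $\CS_{K_1,S_\mu}$ that \'etale locally on $\CS_K$ is a pullback of $\widetilde Y_\mu\to Y_\mu$. They prove this for odd $p$ and tamely ramified PEL data of Iwahori type that satisfy their condition (S).

\begin{corollary}\label{CorShimura}
Let $p\ne2$, let $\sigma_\mu$ be full-dimensional, and assume that the model $\CS_{K_1,S_\mu}$ of \cite[\S\,1.6]{PR} exists, as it does in the PEL cases just mentioned. Then $\CS_{K_1,S_\mu}\to\CS_K$ is flat if and only if $Y_\mu$ is smooth. If moreover $G_{\rm ad}$ is absolutely simple and $(G,\{\mu\})$ is ab-nondegenerate in the sense of \cite{PR}, then flatness occurs only in the Drinfeld case, where $(G_{\rm ad}\otimes\breve\BQ_p,\mu)\cong(\PGL_n,\varpi_1^\vee)$.
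\end{corollary}

\begin{proof}
Pappas and Rapoport prove these two assertions under the assumption of Conjecture~\ref{Conj}; see \cite[\S\,1.7(3)]{PR}. That assumption holds by Theorem~\ref{ThmConj}.
\end{proof}

\end{document}
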